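\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fv}{\mathfrak v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\newtheorem{theoreme}{Théorème}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Equivariant Gerbes over Noncompact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

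\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Lie group with finitely many components. If $G$ is linear or has a reductive Lie algebra, we show that every class in $H^3_G(G,\Z)$ is the Dixmier--Douady class of an $S^1$-gerbe over the stack $G/G$. No invariant bilinear form is needed. For other groups this can fail. When $\ad\fg$ is algebraic we give a complete set of obstructions, in relative Lie algebra cohomology. For every connected Lie group, we also determine the classes that come from central extensions of the loop group.
\end{abstract}

\begin{center}\textbf{Gerbes équivariantes sur les groupes de Lie non compacts}\end{center}

\noindent\textbf{Résumé.} Pour un groupe de Lie linéaire ou réductif $G$ ayant un nombre fini de composantes, toute classe de $H^3_G(G,\Z)$ provient d'une gerbe sur $G/G$. Nous calculons les obstructions lorsque $\ad\fg$ est algébrique et caractérisons les classes issues du groupe des lacets.

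\section*{Version française abrégée}

Soit $G$ un groupe de Lie ayant un nombre fini de composantes connexes. S'il n'est pas compact, son action par conjugaison n'est pas propre, et une classe $c\in H^3_G(G,\Z)$ ne provient pas toujours d'une gerbe. Behrend, Xu et Zhang \cite{BXZ} ont réalisé des classes associées à une forme bilinéaire invariante. Une descente aux centralisateurs des éléments elliptiques permet de se passer de cette forme. Notons $\fc$ l'algèbre de Lie du tore central maximal de la composante neutre.

\begin{theoreme}
Si $\fc\cap[\fg,\fg]=0$, toute classe $c$ provient d'une $S^1$-gerbe sur $G/G$. Si $G$ est connexe et $\ad\fg$ algébrique, $c$ provient d'une gerbe si et seulement si les classes $o_1(c)$ et $o_3(c)$ définies par \eqref{eq:obs} sont nulles.
\end{theoreme}

Pour $G$ connexe, la restriction de $c$ à un tore compact maximal donne une forme bilinéaire $b$ et une $3$-forme alternée $\phi$ sur son algèbre de Lie $\ft$.

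\begin{theoreme}
Pour $G$ connexe, $c$ provient d'une extension centrale de $LG$ si et seulement si $\phi=0$ et si $b$ coïncide sur $\ft\times(\ft\cap[\fg,\fg])$ avec une forme symétrique invariante sur $\fg$.
\end{theoreme}

\section{Introduction}

Let $G$ be a Lie group acting on itself by conjugation. An invariant non-degenerate symmetric bilinear form on $\fg$ determines a class $[\omega+\Omega]\in H^3_G(G)$, given by the differential forms of Alekseev, Malkin and Meinrenken \cite{AMM}. Under an integrability condition, Behrend, Xu and Zhang \cite[Theorem 3.3]{BXZ} realized this class by an $S^1$-gerbe over the stack $G/G$, built from a central extension of the loop group $LG$. In this Note we drop the bilinear form. We ask which classes in $H^3_G(G,\Z)$ are realized by gerbes, and which of those come from $LG$.

We use the language of \cite{BX}. For an action of $G$ on a manifold $Y$, let $\Gamma_\bullet$ be the nerve of the groupoid $G\times Y\toto Y$. The double complex $\Omega^\bullet(\Gamma_\bullet)$, with total differential $\delta=(-1)^pd+\partial$, computes $H^*_G(Y)$. Coefficients are real unless indicated. The complex of functions $(\Omega^0(\Gamma_\bullet),\partial)$ computes the smooth cohomology of $G$ with coefficients in $C^\infty(Y)$, which we denote by $H^*_d(G,Y)$. Discarding forms of positive degree gives a natural ring homomorphism
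\[
\eps:H^*_G(Y)\longrightarrow H^*_d(G,Y).
\]
We apply $\eps$ to integer classes through their real images. Gerbes over $Y/G$ are classified by $H^2(\Gamma_\bullet,S^1)$, where $S^1$ stands for the sheaf of smooth $\R/\Z$-valued functions. The exponential sequence yields an exact sequence
\begin{equation}\label{eq:exp}
H^2(\Gamma_\bullet,S^1)\xrightarrow{\ DD\ }H^3_G(Y,\Z)\xrightarrow{\ \eps\ }H^3_d(G,Y).
\end{equation}
Thus $c$ is a Dixmier--Douady class if and only if $\eps(c)=0$.

For proper actions the last group vanishes, and $DD$ is an isomorphism \cite{TXL}. This covers compact $G$. For compact simple groups, finite dimensional models were given by Meinrenken \cite{Me} and Krepski \cite{Kr}, and the central extensions of $LG$ were classified by Toledano Laredo \cite{TL}. See \cite{NQ} for a recent detailed treatment of the model of \cite{BXZ}. For noncompact $G$ the conjugation action is never proper. Here one has the gerbes of \cite{BXZ} and Brylinski's holomorphic gerbes on complex reductive groups \cite{Br1}. Invariant forms miss most classes even for simple real groups. For example, if $G=Sp(p,q)$ with $p,q\geq1$, then $H^3_G(G,\Z)=\Z^2$, and invariant forms account only for the diagonal.

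Assume that $G$ has finitely many components, and let $\fc$ be the Lie algebra of the maximal central torus of the identity component. We prove the following.
\begin{enumerate}
\item If $\fc\cap[\fg,\fg]=0$, every class in $H^3_G(G,\Z)$ is a Dixmier--Douady class (Theorem \ref{thm:all}). This applies to all linear groups, and to all groups with reductive Lie algebra.
\item If $\ad\fg$ is algebraic, the Dixmier--Douady classes are exactly those for which certain explicit Lie algebra cohomology classes vanish (Theorem \ref{thm:obs}). For connected $G$ there are two such classes.
\item For every connected $G$, a linear condition on a maximal torus characterizes the classes that come from central extensions of $LG$ (Theorem \ref{thm:loop}).
\end{enumerate}
When neither hypothesis in (1) and (2) holds, we obtain only necessary conditions for the existence of a gerbe. Proposition \ref{prop:sharp} shows that they are then not sufficient in general. The gerbes in (1) and (2) are obtained from \eqref{eq:exp}, and we give no closed formula for them.

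\section{Differentiable cohomology of conjugation groupoids}

\subsection{General properties}

We need three properties of $H_d^*$.
\begin{itemize}
\item[(L)] Let $\{U_i\}$ be an invariant open cover of $Y$ with a subordinate invariant partition of unity $\{\rho_i\}$, for instance a cover by disjoint sets. A class that vanishes on each $U_i$ is zero. Indeed, if a cocycle equals $\partial h_i$ on $U_i$, then it equals $\partial\sum\rho_ih_i$.
\item[(M)] If $H\subset G$ is a closed subgroup acting on $F$, restriction is an isomorphism $H^*_d(G,G\times_HF)\cong H^*_d(H,F)$. This is a case of Morita invariance \cite{Cr}.
\item[(T)] Pull back along an equivariant finite covering is injective, since one can average over the fibres. By (M), so is restriction to a closed subgroup of finite index.
\end{itemize}

We also use the following structure theorem \cite[Chap.~XV]{Ho}. A Lie group $G$ with finitely many components has a compact subgroup $K$ into which every compact subgroup can be conjugated. Moreover, there is a diffeomorphism $G\cong E\times K$, equivariant for conjugation by $K$, where $E$ is a linear representation of $K$ and $K$ corresponds to $0\times K$. It follows that $K\subset G$ is a homotopy equivalence, that $H^{\rm odd}(BG)=0$, and that the centralizer of any element of a compact subgroup has finitely many components.

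\subsection{Algebraic group case}

The localization below is a form of Harish-Chandra's descent, in the version near elliptic elements developed by Duflo and Vergne \cite{DV}. We prove what we need. A linear map is called \emph{elliptic} if it is semisimple with eigenvalues of modulus one.

Let $A\subset GL(V)$ be the group of real points of an algebraic group, with Lie algebra $\fa$ and identity component $A_0$ in the usual topology. Let $\Sigma$ be a finite subset of the unit circle, stable under complex conjugation. Take $0<r<\pi$ so small that the sectors $\{\zeta e^w:|\operatorname{Im}w|<r\}$, $\zeta\in\Sigma$, are disjoint. Let $U=U(\Sigma,r)$ be the open set of elements of $A$ whose spectrum lies in the union of these sectors. Holomorphic functional calculus for the function $\zeta e^w\mapsto w$ gives a smooth equivariant map $L:U\to\operatorname{End}(V)$. Its zero set $M$ consists of the semisimple elements of $A$ with spectrum in $\Sigma$.

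\begin{lem}\label{lem:log}
\begin{enumerate}
\item $M$ is a submanifold of $A$, and each $A_0$-conjugacy class in $M$ is open in $M$.
\item For $r$ small enough, $L(U)\subset\fa$. Hence $a\mapsto ae^{-L(a)}$ is a smooth equivariant map $U\to M$.
\item Finitely many sets $U$ as in (2) cover $A$, and they admit a subordinate invariant partition of unity.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma\in M$. Since $\Ad_\sigma$ is semisimple, $\fa=\fa^\sigma\oplus\mathfrak m$ with $\mathfrak m=(\Ad_\sigma-1)\fa$. So the elements $h\sigma e^Xh^{-1}$, with $h\in\exp\mathfrak m$ near $1$ and $X\in\fa^\sigma$ near $0$, give a chart of $A$ at $\sigma$. In this chart $L=\Ad_hX$. This proves (1), and shows that $L$ is $\fa$-valued on a neighbourhood of $M$.

Let $K_A$ be a maximal compact subgroup of $A$. As $r\to0$, the closures of $K_A\cap U(\Sigma,r)$ decrease to $K_A\cap M$. By compactness, $L(K_A\cap U)\subset\fa$ for small $r$. By the real Jordan decomposition, any $a\in A$ can be written $a=a_ee^N$, where $a_e\in A$ is elliptic and $N\in\fa$ has real eigenvalues and commutes with $a_e$. We have $a\in U$ if and only if $a_e\in U$, and then $L(a)=L(a_e)+N$. Since $a_e$ is conjugate into $K_A$, (2) follows.

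Finitely many such sets $U_i$ cover $K_A$, and therefore they cover $A$. Each $U_i$ is the preimage, under the characteristic polynomial map, of an open set $O_i$ of real monic polynomials. Pull back a partition of unity on the manifold $\bigcup O_i$ subordinate to $\{O_i\}$.
\end{proof}

\subsection{Descent}

Let $G$ have finitely many components. We write $G_0$ for the identity component, $Z$ for the centre of $G_0$, and $C\subset Z$ for the maximal compact torus. Their Lie algebras are $\fg\supset\fz\supset\fc$. The kernel $\Pi$ of $\exp:\fz\to Z$ is a lattice in $\fc$.

For $s\in G$, a superscript $s$ denotes fixed points under conjugation by $s$, and $G(s)$ denotes the identity component of the centralizer. There is a $G(s)$-equivariant map
\[
\exp_s:\fg^s/\Pi^s\longrightarrow G,\qquad X\longmapsto s\exp X .
\]
We say that $\ad\fg$ is \emph{algebraic} if it is the Lie algebra of an algebraic subgroup of $GL(\fg)$. This holds when $\fg$ is reductive, nilpotent, or the Lie algebra of any real linear algebraic group. It does not require $G$ to be linear.

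\begin{prop}\label{prop:descent}
Assume that $\ad\fg$ is algebraic. A class $x\in H^*_d(G,G)$ vanishes if and only if $\exp_s^*x$ vanishes in $H^*_d(G(s),\fg^s/\Pi^s)$ for every $s\in G$ such that $\Ad_s$ is elliptic.
\end{prop}

\begin{proof}
Only sufficiency needs proof. Let $A$ be the Zariski closure of $\Ad(G)$ in $GL(\fg)$. Then $\fa=\ad\fg$ and $A_0=G_0/Z$. By (T), (L) and Lemma \ref{lem:log}(3), it suffices to treat the action of $G_0$ on each set $\Ad^{-1}(U)$. By the lemma, this set maps equivariantly to $M$, in which the $G_0$-orbits are open. Fix $\sigma\in M$, with stabilizer $H\subset G_0$, and let $F$ be the part of the fibre over $\sigma$ lying in one component of $G$. By (L) and (M), it suffices to show that $x$ vanishes in $H_d^*(H,F)$.

\emph{The fibre.} If $g\in F$, then $L(\Ad_g)$ commutes with $\sigma$. Since $\sigma$ is semisimple, $L(\Ad_g)=\ad X$ for some $X\in\fg^\sigma$. The element $s=g\exp(-X)$ satisfies $\Ad_s=\sigma$. Fix one such $s$. The other lifts of $\sigma$ in the same component of $G$ form the coset $sZ$. Hence
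\[
F=sZ\exp\fv,\qquad
\fv=\{X\in\fg^s:\ |\operatorname{Im}w|<r\text{ for all eigenvalues $w$ of }\ad X\},
\]
and $L\circ\Ad$ makes $F$ a principal $Z$-bundle over $\fv/\fz^s$.

The group $H/Z$ is open in the real algebraic group $A^\sigma$. So it has finitely many components, and its Lie algebra is $\fg^s/\fz^s$. Thus $H_1=G(s)Z$ is open and of finite index in $H$. By (T) we may replace $H$ by $H_1$. An element $z\in Z$ acts on $F$ as right translation by $\tau(z)=s^{-1}zsz^{-1}$.

\emph{A finite covering.} Consider the homomorphism
\[
\psi:\ Z/(Z\cap G(s))\times\fz^s/\Pi^s\longrightarrow Z,\qquad (z,y)\longmapsto\tau(z)\exp y .
\]
It is a local isomorphism, because $\fz=(\sigma^{-1}-1)\fz\oplus\fz^s$. We claim that its kernel is finite. Choose $n\geq1$ with $s^n\in G_0$. If $\psi(z,y)=1$, then $\tau(z)$ commutes with $s$, so that $\tau(z)^n=s^{-n}zs^nz^{-1}=1$. Hence $ny=0$ in $\fz^s/\Pi^s$, which leaves finitely many $y$. Moreover, $\ker\tau/(Z\cap G(s))$ embeds in $\pi_0((G_0)^s)$, so it remains to see that this group is finite. Let $S$ be the compact group of automorphisms of $G_0$ topologically generated by $\sigma$. The centralizer of $\sigma$ in $G_0\rtimes S$ is $(G_0)^s\times S$, and it has finitely many components by \S2.1. This proves the claim.

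For $s'\in sZ$ we have $G(s')=G(s)$, and $\exp_{s'}$ induces an $H_1$-equivariant map
\[
H_1\times_{G(s)}(\fv/\Pi^s)=Z/(Z\cap G(s))\times\fv/\Pi^s\longrightarrow F,\qquad (z,X)\longmapsto s'\tau(z)\exp X .
\]
This is a morphism of principal bundles over $\fv/\fz^s$, given by $\psi$ on the structure groups. It is therefore a finite covering of an open and closed invariant subset of $F$. The hypothesis at $s'$, together with (M) and (T), shows that $x$ vanishes on this subset. These subsets are indexed by the cosets of the image of $\psi$, and they partition $F$. We conclude by (L).
\end{proof}

\section{$S^1$-gerbes over $G/G$}

\subsection{Linear and reductive groups}

\begin{them}\label{thm:all}
Let $G$ be a Lie group with finitely many components such that $\fc\cap[\fg,\fg]=0$. Then $\eps$ vanishes on $H^k_G(G)$ for all odd $k$. In particular, every class in $H^3_G(G,\Z)$ is the Dixmier--Douady class of an $S^1$-gerbe over $G/G$.

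The hypothesis on $\fc$ holds if $\fg$ is reductive, or if $G_0$ has a faithful finite dimensional representation.
\end{them}

\begin{proof}
Suppose first that $\fg$ is reductive. Then $\fg^s/\Pi^s=(\fz^s/\Pi^s)\times[\fg,\fg]^s$, and $G(s)$ acts trivially on the first factor. Cover that factor by balls $O_i$. The invariant sets $O_i\times[\fg,\fg]^s$ are contractible, so their equivariant cohomology is $H^*(BG(s))$, which is zero in odd degrees. By (L), $\exp_s^*\eps(c)=0$ for every class $c$ of odd degree. Proposition \ref{prop:descent} gives $\eps(c)=0$.

In general, let $\mathfrak r$ be the radical of $\fg$, and let $N$ be the connected normal subgroup corresponding to the nilpotent ideal $\mathfrak n=[\fg,\mathfrak r]$. Its closure $\bar N$ is a connected nilpotent Lie group. So $\bar N$ has a unique maximal torus $T_N$, and $\bar N/T_N$ is simply connected. A normal torus of a connected group is central, whence $T_N\subset C$.

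Analytic subgroups of a simply connected nilpotent group are closed, so $N\to\bar N/T_N$ is onto. Since $\mathfrak n\cap\fc=0$, it is a covering, hence an isomorphism. Thus $\bar N=N\times T_N$, and $N$ is closed and contractible. The quotient $G'=G/N$ has a reductive Lie algebra, and $G\to G'$ is a homotopy equivalence. Every class in $H^*_G(G)$ is therefore pulled back from $H^*_{G'}(G')$, and the first case applies.

Finally, the hypothesis is clear for reductive $\fg$. In a finite dimensional complex representation of $G_0$, an element of $\fc\cap[\fg,\fg]$ is diagonalizable and has trace zero on each of its eigenspaces. It therefore acts by zero.
\end{proof}

\begin{rmk}
By \cite{BX}, each of these gerbes is presented by an $S^1$-central extension of the pull back of $G\times G\toto G$ to a good open cover of $G$. The assumption on components cannot be omitted: for $G=\Z^3$, no nonzero class is a Dixmier--Douady class.
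\end{rmk}

\subsection{Obstruction classes}\label{sec:obs}

Let $G$ be connected. Choose a maximal compact subgroup $K$ and a maximal torus $T\subset K$, with Weyl group $W$. Write $T=\ft/\Lambda$, and let $\ft_0=\ft^W\supset\fc$ be the centre of $\fk$. It is standard (see for instance \cite[\S2]{Br1}) that restriction gives isomorphisms
\[
H^*_G(G)\cong H^*_K(K)\cong H^*_T(T)^W=(\wedge\ft^*\otimes S\ft^*)^W .
\]
A real class $c$ of degree three thus amounts to a pair
\[
b\in(\ft^*\otimes\ft^*)^W,\qquad \phi\in(\wedge^3\ft^*)^W=\wedge^3\ft_0^*,
\]
which we call its \emph{components}. The first argument of $b$ corresponds to $H^1(T)$ and the second to $H^2(BT)$. The last equality holds because an invariant alternating form is annihilated by every coroot. The components of an integer class are those of its real image.

Each $\mu\in\ft_0^*=(\ft^*)^W$ defines classes $u_\mu\in H^1_G(G)$ and $v_\mu\in H^2(BG)$. Splitting $b$ along $\ft=\ft_0\oplus(\ft\cap[\fk,\fk])$, we can write
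\begin{equation}\label{eq:split}
c=c'+\sum_j u_{\mu_j}v_{\nu_j}+\phi(u),\qquad b|_{\ft_0\times\ft_0}=\sum_j\mu_j\otimes\nu_j .
\end{equation}
Here $\phi(u)$ is the cubic expression in the $u_\mu$ given by $\phi$, and $c'$ is pulled back from the conjugation groupoid of $G/C$. The group $G/C$ has no nontrivial central torus, since the preimage of one would be a normal, hence central, torus of $G$ larger than $C$. Theorem \ref{thm:all} therefore gives
\begin{equation}\label{eq:cprime}
\eps(c')=0 .
\end{equation}

Put $\bar\fg=\fg/\fc$, and view $S^k\bar\fg^*$ as the homogeneous polynomials of degree $k$ in $X\in\bar\fg$. Choose $K$-invariant projections $p:\fg\to\fc$ and $q:\fg\to\ft_0$. For $\xi_1,\xi_2,\xi_3\in\fg$, set
\begin{equation}\label{eq:obs}
\begin{aligned}
o_1(\xi_1,\xi_2,\xi_3)(X)&=\sum_{\rm cyclic}b\big(p[\xi_1,X],\,q[\xi_2,\xi_3]\big),\\
o_3(\xi_1,\xi_2,\xi_3)(X)&=\phi\big(p[\xi_1,X],\,p[\xi_2,X],\,p[\xi_3,X]\big).
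\end{aligned}
\end{equation}
These are sums of products of the relative Lie algebra cocycles
\[
e_\mu(\xi)(X)=\mu(p[\xi,X]),\qquad \kappa_\nu(\xi_1,\xi_2)=\nu(q[\xi_1,\xi_2]).
\]
So they define classes in finite dimensional spaces,
\[
o_1(c)\in H^3(\fg,\fk;\bar\fg^*),\qquad o_3(c)\in H^3(\fg,\fk;S^3\bar\fg^*).
\]

\begin{prop}\label{prop:exp}
Let $G$ be any connected Lie group. The pull back of $\eps(c)$ by $\exp:\fg/\Pi\to G$ vanishes if and only if $o_1(c)=0$ and $o_3(c)=0$.
\end{prop}

\begin{proof}
We use the van Est isomorphism $H^*_d(G,Y)\cong H^*(\fg,\fk;C^\infty(Y))$ \cite[Chap.~IX]{BW}, which is natural in $Y$ and compatible with products. The signs below depend only on conventions.

For the linear function $f=\mu\circ p$ on $\fg$, the cocycle $\delta f=df+\partial f$ descends to $\fg/\Pi$ and has periods $\mu|_\Pi$. For a connected group, the map $H^1_G(Y)\to H^1(Y)$ is injective. Hence $\delta f$ represents $\exp^*u_\mu$, and $\exp^*\eps(u_\mu)=[\partial f]=\pm[e_\mu]$.

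Next regard $\nu$ as a homomorphism $\pi_1(G)\to\R$. Up to sign, $\eps(v_\nu)$ is the class of the central extension $(\tilde G\times\R)/\pi_1(G)$ of $G$ obtained from the universal cover by means of $\nu$. This extension splits over $K$. The differential of the splitting extends to the $K$-equivariant linear section $\xi\mapsto(\xi,\pm\nu(q\xi))$ of $\fg\oplus\R\to\fg$. Therefore
\begin{equation}\label{eq:v}
\eps(v_\nu)=\pm[\kappa_\nu]\in H^2(\fg,\fk;\R).
\end{equation}

By \eqref{eq:split} and \eqref{eq:cprime}, $\exp^*\eps(c)$ is thus the image of $\pm o_1(c)\pm o_3(c)$ under the inclusion of coefficients $\bar\fg^*\oplus S^3\bar\fg^*\subset C^\infty(\fg/\Pi)$. This inclusion has an equivariant left inverse: average over translations by $\fc/\Pi$, and take the Taylor coefficients of orders one and three at $0\in\bar\fg$.
\end{proof}

\begin{them}\label{thm:obs}
Let $G$ be a Lie group with finitely many components, and let $c\in H^3_G(G,\Z)$.
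\begin{enumerate}
\item If $G$ is connected and $c$ is the Dixmier--Douady class of an $S^1$-gerbe over $G/G$, then $o_1(c)=0$ and $o_3(c)=0$.
\item If $G$ is connected and $\ad\fg$ is algebraic, the converse holds.
\item Let $\ad\fg$ be algebraic, with $G$ possibly disconnected. Denote by $c_s\in H^3_{G(s)}(G(s))$ the pull back of $c$ by $h\mapsto sh$. Then $c$ is a Dixmier--Douady class if and only if $o_1(c_s)=0$ and $o_3(c_s)=0$ for all $s$ such that $\Ad_s$ is elliptic.
\end{enumerate}
\end{them}

\begin{proof}
Part (1) follows from \eqref{eq:exp} and Proposition \ref{prop:exp}.

For (2), compare the two $G(s)$-equivariant maps $\exp_s$ and $\exp$ from $\fg^s/\Pi$ to $G$. They give the same pull back of $v_\nu$, because this class comes from a point. They also give the same pull back of $u_\mu$. Indeed they are homotopic as ordinary maps, since $G$ is connected, and $H^1_{G(s)}$ injects into $H^1$. By \eqref{eq:split} and \eqref{eq:cprime}, $\exp_s^*\eps(c)$ is therefore a restriction of $\exp^*\eps(c)$, which vanishes by Proposition \ref{prop:exp}. Now Proposition \ref{prop:descent} gives $\eps(c)=0$.

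In (3), necessity follows by pulling back the gerbe and applying (1) to $G(s)$. Conversely, $\Pi^s$ is contained in the lattice $\Pi$ attached to the group $G(s)$. So Proposition \ref{prop:exp}, applied to $G(s)$ and $c_s$, gives $\exp_s^*\eps(c)=0$. Again Proposition \ref{prop:descent} applies.
\end{proof}

\begin{rmk}
Obstructions do occur. Let $(V,\varpi)$ be a symplectic vector space, and let $G$ be its Heisenberg group with centre $S^1$. Then $H^3_G(G,\Z)=\Z$ and $H^3(\fg,\fk;\bar\fg^*)=\wedge^3V^*\otimes V^*$. For the generator, $o_3=0$ and $o_1(X)=\pm\,\iota_X\varpi\wedge\varpi$. So every class is a Dixmier--Douady class if $\dim V=2$, and no nonzero class is one if $\dim V\geq4$. Heisenberg groups with compact centre play a similar role in the theory of flat bundles \cite{Go}.
\end{rmk}

The algebraicity assumption cannot be removed from Theorem \ref{thm:obs}(2). Let $\fg_\pm$ be the Lie algebra with basis $J,P,Q,Y_2,Y_3,Z_1,Z_2,Z_3$ and nonzero brackets
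\[
[J,P]=Q,\qquad [J,Q]=\pm P,\qquad [P,Q]=Z_1,\qquad [J,Y_i]=Z_i\quad(i=2,3).
\]
Let $G_\pm$ be the quotient of the simply connected group by the lattice generated by the three elements $\exp Z_i$. Then $K=C=T^3$. Let $c=u_1u_2u_3$ be the integer class given by the basis dual to the $Z_i$. Rescaling $J,P,Q,Y_2,Y_3$ gives an isomorphism $\fg_+\otimes\CC\cong\fg_-\otimes\CC$ fixing the $Z_i$. So the next result also rules out any criterion that depends only on the complexified data.

\begin{prop}\label{prop:sharp}
For both groups, $o_1(c)=0$ and $o_3(c)=0$. The class $c$ is a Dixmier--Douady class for $G_+$, but not for $G_-$.
\end{prop}

\begin{proof}
Since $b=0$, we have $o_1=0$. Write $X=tJ+x_1P+x_2Q+y_2Y_2+y_3Y_3$. Then $o_3=e_1e_2e_3$, where
\[
e_1=x_2P^*-x_1Q^*,\qquad e_i=y_iJ^*-tY_i^*\quad(i=2,3).
\]
The Lie algebra differential of $f=\frac12(x_2^2\mp x_1^2)$ is $te_1$. Also $e_2e_3=t\beta$, with $\beta=tY_2^*Y_3^*-y_2J^*Y_3^*-y_3Y_2^*J^*$. This cochain is closed, because $t,y_2,y_3$ are invariant and $J^*,Y_2^*,Y_3^*$ are closed. Hence $o_3$ is the differential of $f\beta$.

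The algebra $\fg_+$ is completely solvable, so $\exp:\fg_+/\Pi\to G_+$ is a diffeomorphism. By Proposition \ref{prop:exp}, $\eps(c)=0$.

In $G_-$, take $g=\exp(2\pi J)\exp P$. Then $\Ad_gQ=Q+Z_1$ and $\Ad_gY_i=Y_i+2\pi Z_i$. So the subgroup $R\cong\R^3$ generated by $Q,Y_2,Y_3$ acts transitively by conjugation on the torus $gC$, with stabilizer $\Z^3$. The class $c$ restricts to a nonzero element of $H^3_R(gC)=H^3(gC)$. By Morita invariance, the map $\eps$ for this action is that of the discrete group $\Z^3$ acting on a point, which is an isomorphism. Hence $\eps(c)\neq0$.
\end{proof}

\section{$S^1$-central extensions}

\subsection{Loop group case}

Let $G$ be any connected Lie group, and let $LG=C^\infty(\R/\Z,G)$. It acts on $L\fg$ by $g\cdot\xi=\Ad_g\xi+\chi(g)$, where $\chi(g)=g'g^{-1}$. Holonomy and evaluation at $0$ define a Morita morphism from $LG\times L\fg\toto L\fg$ to $G\times G\toto G$ \cite[Proposition 3.2]{BXZ}. Since $L\fg$ is contractible, we get $H^*_G(G,\Z)\cong H^*(BLG,\Z)$.

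An $S^1$-central extension $\widetilde{LG}$ of Fréchet Lie groups, locally trivial as a bundle, defines the gerbe over $G/G$ presented by $\widetilde{LG}\times L\fg\toto L\fg$. We say that its Dixmier--Douady class \emph{comes from $LG$}. Under the above isomorphism, it is the class of $\widetilde{LG}$ in $H^3(BLG,\Z)$.

For $X\in\Lambda$, let $\gamma_X(t)=\exp(tX)$. These loops and the constant loops in $T$ form a subgroup $\Lambda\times T$ of $LG$. Its action on $\ft\subset L\fg$ presents the stack $T/T$. So the components $(b,\phi)$ of a class are obtained by restricting it to $B(\Lambda\times T)$.

\begin{them}\label{thm:loop}
Let $G$ be a connected Lie group. A class $c\in H^3_G(G,\Z)$ with components $(b,\phi)$ comes from $LG$ if and only if $\phi=0$ and there is an invariant symmetric bilinear form $B$ on $\fg$, possibly degenerate, such that
\[
b(X,Y)=B(X,Y)\qquad\text{for all }X\in\ft,\ Y\in\ft\cap[\fg,\fg].
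\]
\end{them}

For compact $G$, the vanishing of $\phi$ and the description of $b$ by commutators appear in \cite[\S2]{FHT}. The pair of forms used below is that of \cite{MS}. The computation with Fourier modes follows \cite[\S4.2]{PS}; see \cite{NW} for general current algebras.

\begin{proof}
Central extensions of $LG$ are classified by the second cohomology of its nerve with coefficients in $S^1$ \cite[Proposition 1.6]{Br2}. The manifolds $LG^p$ admit smooth partitions of unity and satisfy the de Rham theorem \cite{KM}. So \eqref{eq:exp} applies to $LG$ acting on a point: $c$ comes from $LG$ if and only if it is killed by the ring homomorphism $\eps_L:H^*(BLG)\to H^*_d(LG,{\rm pt})$.

\emph{Sufficiency.} Put $\langle\xi,\zeta\rangle=\int_0^1B(\xi,\zeta)\,dt$, and let $\theta$ be the left Maurer--Cartan form of $LG$. Define
\[
R=\tfrac12\langle\theta,\theta'\rangle\in\Omega^2(LG),\qquad
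\eta_{(g,h)}=\langle\theta_g,\chi(h)\rangle\in\Omega^1(LG\times LG).
\]
The form $R$ is closed, since $\langle\xi,\zeta'\rangle$ is a Lie algebra cocycle. Multiplication pulls $\theta$ back to $\Ad_h^{-1}\theta_g+\theta_h$. Using $(\Ad_h^{-1}\xi)'=\Ad_h^{-1}(\xi'-[\chi(h),\xi])$ and $d\chi(h)=\Ad_h\theta_h'$, we find
\[
\partial R=-\tfrac12\langle[\theta_g,\theta_g],\chi(h)\rangle-\langle\theta_g,d\chi(h)\rangle=d\eta .
\]
The identity $\chi(hk)=\chi(h)+\Ad_h\chi(k)$ gives $\partial\eta=0$. So $R-\eta$ is a $3$-cocycle with no term in $\Omega^0$, and $\eps_L$ kills its class. On $\Lambda\times T$ we have $R=0$ and $\eta_{(g,h)}=B(\theta_g,X)$ for $h\in\gamma_XT$. Hence this class has components $(\pm B|_\ft,0)$.

By hypothesis, $b-B|_\ft=\sum\mu_j\otimes\nu_j$, where the $\nu_j$ are linearly independent and vanish on $\ft\cap[\fg,\fg]$. The $\nu_j$ are then $W$-invariant, and hence so are the $\mu_j$. Extend $\nu_j$ to $\tilde\nu_j\in\fg^*$ vanishing on $[\fg,\fg]$. Then $\kappa_{\nu_j}$ is the differential of the relative cochain $\tilde\nu_j-\nu_j\circ q$. By \eqref{eq:v}, $v_{\nu_j}$ maps to zero in $H^2_d(G,{\rm pt})$. Pulling back by evaluation at $0$, we get $\eps_L(u_{\mu_j}v_{\nu_j})=0$. The real image of $c$ is $\pm[R-\eta]+\sum u_{\mu_j}v_{\nu_j}$, so $\eps_L(c)=0$.

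\emph{Necessity.} Let $c$ be the class of $\widetilde{LG}$. The restriction of $\eps_L(c)=0$ to the discrete subgroup $\Lambda$ is $\pm\phi\in H^3(\Lambda,\R)$. Hence $\phi=0$.

Write the Lie algebra of $\widetilde{LG}$ as $L\fg\oplus\R$, with cocycle $\lambda$. For $X\in\Lambda$, the loop $\gamma_X$ acts on it by $(\xi,a)\mapsto(\Ad_{\gamma_X}\xi,\,a+\Theta_X(\xi))$, for some linear form $\Theta_X$. Since this map preserves brackets,
\begin{equation}\label{eq:Theta}
\Theta_X([\xi,\zeta])=\lambda(\Ad_{\gamma_X}\xi,\Ad_{\gamma_X}\zeta)-\lambda(\xi,\zeta).
\end{equation}
A central extension of a torus by $S^1$ splits. So the pull back of $\widetilde{LG}$ along $(n,h)\mapsto\gamma_X^nh$ is a semidirect product $\Z\ltimes(T\times S^1)$, defined by the character of $T$ with differential $\Theta_X|_\ft$. Its cocycle is, up to sign, the cup product of the generator of $H^1(\Z,\Z)$ with this character. Therefore, with a fixed sign,
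\begin{equation}\label{eq:bTheta}
b(X,Y)=\pm\Theta_X(Y),\qquad X\in\Lambda,\ Y\in\ft .
\end{equation}

Now complexify. Put $w=e^{2\pi it}$ and $\lambda_n(x,y)=\lambda(xw^n,yw^{-n})$ for $x,y\in\fg_\CC$. The cocycle identity for $xw^m$, $yw^n$, $zw^{-m-n}$ reads
\[
\lambda_{m+n}([x,y],z)=\lambda_m(x,[y,z])+\lambda_n(y,[z,x]).
\]
Let $\beta=\lambda_1-\lambda_0$. Subtracting the case $m=0$ from the case $m=1$ gives
\[
(\lambda_{n+1}-\lambda_n)([x,y],z)=\beta(x,[y,z]).
\]
For $n=0$ this says that $\beta$ is invariant. For general $n$ it then shows that $\lambda_n-\lambda_0=n\beta$ on $[\fg_\CC,\fg_\CC]\times\fg_\CC$.

Let $X\in\Lambda$ and $Y\in\ft\cap[\fg,\fg]$. The operator $\ad X$ is diagonalizable with eigenvalues in $2\pi i\Z$, and it kills $Y$. So $Y$ is a sum of brackets $[x,y]$ with $[X,x]=2\pi in\,x$ and $[X,y]=-2\pi in\,y$. If $n\neq0$, then $x\in[\fg_\CC,\fg_\CC]$. So for every $n$, including $n=0$, \eqref{eq:Theta} gives
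\[
\Theta_X([x,y])=(\lambda_n-\lambda_0)(x,y)=n\beta(x,y)=\frac{\beta([X,x],y)}{2\pi i}=\frac{\beta(X,[x,y])}{2\pi i}.
\]
By \eqref{eq:bTheta}, $b$ agrees on $\ft\times(\ft\cap[\fg,\fg])$ with the real invariant form $B_1=\pm\operatorname{Re}(\beta/2\pi i)$ on $\fg$. Finally, invariance gives
\[
B_1([x,y],z)=-B_1(x,[z,y])=B_1([z,x],y)=B_1(z,[x,y]).
\]
So the symmetric part $B$ of $B_1$ agrees with $B_1$ on $\fg\times[\fg,\fg]$.
\end{proof}

\subsection{AMM cocycles}

For an invariant symmetric form $B$ on $\fg$, the cocycle of \cite{AMM,BXZ} is $\omega+\Omega$, where
\[
\Omega=\tfrac1{12}B(\theta,[\theta,\theta]),\qquad
\omega=-\tfrac12\big[B(\Ad_xg^*\theta,g^*\theta)+B(g^*\theta,x^*(\theta+\bar\theta))\big].
\]
Here $\theta$ and $\bar\theta$ are the Maurer--Cartan forms of $G$, and $(g,x)\in G\times G$. Only the invariance and symmetry of $B$ enter the cocycle identity. On $T\times T\toto T$ the cocycle reduces to $-B(g^*\theta,x^*\theta)$, so its components are $(\pm B|_\ft,0)$. Theorem \ref{thm:loop} now gives the following.

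\begin{cor}\label{cor:AMM}
Let $G$ be connected. For every invariant symmetric form $B$, each integer lift of $[\omega+\Omega]$ comes from $LG$. If $\fg=[\fg,\fg]$, these are the only classes that come from $LG$.
\end{cor}

\begin{rmk}
In \cite{BXZ}, the coadjoint action of the extension is the gauge action. Then \eqref{eq:bTheta} gives $b=\pm B|_\ft$, and we recover the class $[\omega+\Omega]$ found there. For groups that are not simply connected, the existence of such an extension requires more than the integrality of the two-form $R$ on $LG$. For $G=\R/\Z$, the form $R$ is always exact, while $[\omega+\Omega]$ is an integer class only if $B(1,1)\in\Z$.
\end{rmk}

One might try to reach the remaining gerbes of Theorem \ref{thm:all} by prequantizing some other cocycle $\omega'+\Omega'$, as in \cite{LX}. Our last result shows that, for semisimple groups with finite centre, this gives no new value of $b$. In particular, for $Sp(p,q)$ the classes $(k,l)\in\Z^2$ with $k\neq l$ are realized by gerbes, but come neither from $LG$ nor from such a cocycle.

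\begin{prop}
Let $G$ be connected and semisimple with finite centre. A class in $H^3_G(G)$ with components $(b,\phi)$ has a representative $\omega'+\Omega'$, with $\omega'\in\Omega^2(G\times G)$ and $\Omega'\in\Omega^3(G)$, if and only if $b$ is the restriction of an invariant symmetric form on $\fg$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:all} in degree one, each $u_\mu$ is represented by a one-form on $G$ killed by $d$ and $\partial$. So $\phi(u)$ is represented by a three-form on $G$. Adding an AMM cocycle proves sufficiency.

Conversely, let $\omega'+\Omega'$ be a representative, and let $X\in\Lambda$. The connected centralizer of $X$, with Lie algebra $\fg^X$, fixes the loop $\gamma_X$ pointwise. Integrating $\omega'$ along this loop gives a one-form on the centralizer which is killed by $\partial$. Such a form is bi-invariant, so it is given by a character of $\fg^X$. Restricting to $T$, we see that this character equals $\pm b(X,\cdot)$ on $\ft$. Thus
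\begin{equation}\label{eq:char}
b\big(X,\ \ft\cap[\fg^X,\fg^X]\big)=0 .
\end{equation}

Let $\fg=\fk\oplus\mathfrak p$ be the Cartan decomposition. For a nonzero weight $\alpha\in\ft^*$ of $T$ on $\fg_\CC$, let $H_\alpha\in\ft$ be its dual under the Killing form. Choose a nonzero vector $x$ of weight $\alpha$ in $\fk_\CC$ or in $\mathfrak p_\CC$. Then $[x,\bar x]$ has weight zero and lies in $\fk_\CC$, hence in $\ft_\CC$. It is a nonzero multiple of $H_\alpha$, because the Killing form is definite on $\fk$ and on $\mathfrak p$. Since $\ker\alpha$ is spanned by elements of $\Lambda$, \eqref{eq:char} gives $b(\cdot,H_\alpha)=k_\alpha\alpha$ for some $k_\alpha\in\R$.

If $k_\alpha\neq k_{\alpha'}$, then $\alpha$ and $\alpha'$ are linearly independent and $\alpha+\alpha'$ cannot be a weight. So the two weight spaces commute. It follows that, for each $k$, the subalgebra generated by the weight spaces with $k_\alpha=k$ is the complexification of an ideal $\fg(k)$ of $\fg$. Distinct $\fg(k)$ commute, so they have no simple factor in common. Let $B$ be $k$ times the Killing form on $\fg(k)$, and zero on any remaining factor. Since $H_\alpha\in\fg(k_\alpha)$, we have $B(\cdot,H_\alpha)=k_\alpha\alpha$ on $\ft$. The $H_\alpha$ span $\ft$, so $b=B|_\ft$.
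\end{proof}

\end{document}
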